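\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{defin}{Definition}

\newcommand\RR{\mathbb R}
\newcommand\bA{\mathbb A}
\newcommand\cA{\mathcal A}
\newcommand\cB{\mathcal B}
\newcommand\cE{\mathcal E}
\newcommand\cX{\mathcal X}
\newcommand\cY{\mathcal Y}
\newcommand\CI{{\mathcal C}^{\infty}}
\newcommand\pa{\partial}
\newcommand\PsiF[1]{\Psi_{\Phi}^{#1}}
\newcommand\FT{{}^{\Phi}T}
\newcommand\FS{{}^{\Phi}S}
\newcommand\FN{{}^{\Phi}N}
\newcommand\ind{\operatorname{ind}}
\newcommand\Td{\operatorname{Td}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\tr{\operatorname{tr}}
\newcommand\cs{\operatorname{cs}}
\newcommand\ch{\operatorname{ch}}
\newcommand\Ch{\operatorname{Ch}}
\newcommand\Id{\operatorname{Id}}
\newcommand\vol{\operatorname{vol}}
\renewcommand\Re{\operatorname{Re}}

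\title[The index on manifolds with fibred boundaries]
{The index of fully elliptic operators on manifolds with fibred boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a compact manifold with fibred boundary. By a theorem of Mazzeo
and Melrose, a fibred cusp pseudodifferential operator on $X$ is Fredholm
exactly when its symbol and its normal operator are invertible. We compute
the index from these two objects, for every such operator and every
fibration. It is the sum of the Atiyah--Singer integral of the symbol and
the absolutely convergent integral of an explicit eta form of the normal
operator. The same formula gives the Chern character of the index bundle of
a family.
\end{abstract}

\maketitle

\section*{Introduction}

On a closed manifold the principal symbol of a pseudodifferential operator
does two jobs. It decides whether the operator is Fredholm and, through the
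formula of Atiyah and Singer, it gives the index. For manifolds with fibred
boundary, Mazzeo and Melrose constructed the fibred cusp calculus and showed
that the first job is done by a pair, the symbol and the normal operator
\cite[Theorem~1]{MM}. They asked for an explicit formula for the index in
terms of this pair \cite[Problem~1]{MM}. Here we give such a formula, with
no restriction on the base or the fibre, and extend it to families.

Let $X$ be a compact manifold of dimension $n$ with boundary defining
function $x$, and put $r=1/x$. Let $\phi:\pa X\longrightarrow Y$ be a
fibration with fibres $F_y$ and $\dim Y=\ell$. We take $\pa X$ to be
connected; otherwise each component contributes its own boundary term, with
the same proof. Fix a collar $[0,\epsilon)_x\times\pa X$, and complex vector
bundles $E^\pm$ with connections $\nabla^\pm$ which, in the collar, are
pulled back from $\pa X$. All operators will be classical.

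An element $P\in\PsiF0(X;E^+,E^-)$ has a symbol $\sigma$ on $\FS^*X$. The
Fourier transform of its normal operator is a family $\widehat P(\mu)$ of
pseudodifferential operators on the fibres, parametrized by
\begin{equation*}
V=\FN^*Y\cong\RR\oplus T^*Y.
\end{equation*}
If $\varphi\in\CI(Y)$ and $\mu=(\varphi(y),d\varphi(y))$, then
$\widehat P(\mu)$ is the restriction of $e^{-ir\varphi}Pe^{ir\varphi}$ to
$F_y$. We regard $\widehat P$ as a map between the bundles $\cE^\pm$ over
$V$ with fibres $\CI(F_y;E^\pm)$. The operator is \emph{fully elliptic} if
$\sigma$ and $\widehat P$ are invertible.

The geometric data in the formula come from two arbitrary embeddings
\begin{equation*}
\iota:Y\longrightarrow\mathbb S^{m'-1}\subset\RR^{m'},\qquad
\gamma:\pa X\longrightarrow\RR^{m''}.
\end{equation*}
These realize $\FN Y\cong\RR\iota\oplus TY$ and $T(\pa X/Y)$ as subbundles
of trivial bundles, so each acquires a connection by orthogonal projection.
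Let $\Td(Y)$ be the Todd form $\det\bigl(R/(1-e^{-R})\bigr)$ of the first.
Let $\Td(X)$ be the Todd form of any connection on $\FT X$ which restricts
over $\pa X$ to the direct sum of the two.

For the metric induced by $\gamma$, the orthocomplement of the fibres is a
horizontal distribution on $\pa X$. With $\nabla^\pm$ it defines connections
$\nabla^{\cE^\pm}$. Let $\Gamma_k$ be the gradient of the component
$\gamma_k$ along the fibres. Introduce Grassmann variables $e_k,f_k$,
anticommuting with one-forms, and set
\begin{equation}
\bA^\pm=\nabla^{\cE^\pm}+\sum_k\bigl(f_k\nabla^\pm_{\Gamma_k}-ie_k\gamma_k\bigr),
\qquad \Omega=i\sum_kf_ke_k.
\label{I.1}
\end{equation}
The Berezin integral $\cB$ extracts the coefficient of $\prod_k(if_ke_k)$,
so $\cB(e^\Omega)=1$.

For two connections or superconnections $A_0$, $A_1$ put
$A_t=(1-t)A_0+tA_1$ and
\begin{equation}
\cs(A_0,A_1)=\int_0^1\!\!\int_0^1e^{uA_t^2}(A_1-A_0)e^{(1-u)A_t^2}\,du\,dt.
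\label{I.2}
\end{equation}
This is the Chern--Simons form before any trace is taken. Define
\begin{equation}
\cs(\sigma)=\cs(\nabla^+,\sigma^{-1}\nabla^-\sigma),\qquad
\eta(\widehat P)=\cB\bigl(e^\Omega\cs(\bA^+,\widehat P^{-1}\bA^-\widehat P)\bigr).
\label{I.3}
\end{equation}
The exponential series terminate. So $\eta(\widehat P)$ is an
operator-valued form on $V$ which is a polynomial in $\widehat P$,
$\widehat P^{-1}$, their derivatives and fixed differential operators.

A cotangent bundle, with canonical coordinates $(u,\zeta)$, is oriented by
$\vol=\prod du_k\wedge d\zeta_k$. We orient $\FS^*X$ as the boundary of the
ball bundle. If $C=(0,\infty)_r\times Y$, then writing covectors as
$\tau\,dr+r\mu'$, with $\mu'\in T^*Y$, identifies $T^*C$ with
$(0,\infty)_r\times V$. We orient $V$ by putting $dr$ first.

\begin{theorem}\label{T.1}
Let $P\in\PsiF0(X;E^+,E^-)$ be Fredholm on $L^2$, or equivalently fully
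elliptic. Then the part of top degree of $\Td(Y)\wedge\eta(\widehat P)$
takes values in the trace class, its trace is absolutely integrable over
$V$, and
\begin{multline}
\ind P=\frac1{(2\pi i)^n}\int_{\FS^*X}\Td(X)\wedge\tr\cs(\sigma)\\
+\frac1{(2\pi i)^{\ell+1}}\int_V
\Tr\bigl[\Td(Y)\wedge\eta(\widehat P)\bigr]_{2\ell+1}.
\label{I.4}
\end{multline}
\end{theorem}

The first term is the Atiyah--Singer integral and involves only the
principal symbol. The second involves only the normal operator. Neither is
regularized. An operator of order $a\ne0$ is covered by composing it with a
fixed invertible element of $\PsiF{-a}$. The version for families is
Theorem~\ref{T.2}, in Section~\ref{S.F}.

The two extreme fibrations illustrate \eqref{I.4}. If $Y=\pa X$ then
$\eta(\widehat P)$ is the ordinary Chern--Simons form of $\widehat P$, and
the right side is the Atiyah--Singer integral over the whole boundary of the
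compactified scattering cotangent bundle. If $Y$ is a point then
$\eta(\widehat P)$ begins with $\widehat P^{-1}d\widehat P$, whose
regularized trace gives Melrose's eta invariant \cite{Me}. The remaining
terms, which contain commutators with the $\gamma_k$ and $\Gamma_k$, remove
the divergence.

Several cases of the problem have been treated before. For the scattering
calculus it reduces to the Atiyah--Singer theorem, and Albin and Melrose
\cite{AM} give an explicit formula for families. For Dirac operators the
answer is due to Atiyah, Patodi and Singer \cite{APS} when $Y$ is a point,
and to Lauter and Moroianu \cite{LM2} when $Y$ is a circle. For general $Y$
it is due to Moroianu \cite{Mo}, using work of Vaillant, and to Leichtnam,
Mazzeo and Piazza \cite{LMP}. Albin and Rochon \cite{AR} allow perturbations
and families.

For general operators the closest result is that of Lauter and Moroianu
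\cite{LM1,LM2}, which extends the cusp formula of Melrose and Nistor
\cite{MN}. It expresses the index as a sum of two regularized traces and was
offered as an answer to the same problem. Its terms, however, use more than
$\sigma$ and $\widehat P$. One involves lower order terms of the full symbol
and the other, when $\ell>0$, higher Taylor coefficients of the kernel at
the boundary. Melrose and Rochon proved an index theorem in K-theory for
families \cite{MR1} and constructed regularized eta forms \cite{MR2}.
Carrillo Rouse, Lescure and Monthubert \cite{CLM} give a cohomological
formula in the case corresponding to $Y$ a point, through the Connes--Thom
isomorphism.

Formulas consisting of the Atiyah--Singer integral of the principal symbol
and an explicit functional of the boundary operator were found by Fedosov,
Schulze and Tarkhanov, for conic points on surfaces \cite{FST1} and for
toric cross-sections \cite{FST2}. Savin and Zhuikov \cite{SZ} recently
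obtained one for periodic ends in dimension two. We know of no earlier
formula of this kind for general operators and general fibres, even when $Y$
is a point.

Our proof is direct and does not use the Atiyah--Singer theorem. On $\RR^n$
the index can be computed from commutators with the coordinates and the
constant vector fields, as in the work of Fedosov \cite{F}, H\"ormander
\cite{H} and Elliott, Natsume and Nest \cite{ENN}. We use instead the
coordinates and vector fields of an embedding. They no longer satisfy the
canonical commutation relations, and the main point is that normal ordering
of the error produces exactly the Todd form. The same calculation is applied
twice, once to symbols and once to normal operators.

The weights given to the Grassmann variables follow Getzler \cite{G}, and
the Berezin integral over the normal directions follows Mathai and Quillen
\cite{MQ}. That the Todd series is the Jacobian of an exponential map is a
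familiar idea, see \cite{Ma}, and Perrot \cite{P} has derived the Todd class
from the symbol algebra by another route. The regularization used inside the
proof is that of \cite{MN,LM1}.

\section{Embeddings and superconnections}\label{S.E}

We begin with an identity for differential operators. All brackets are
supercommutators, with parity determined by Grassmann variables and forms.

\begin{defin}
A \emph{system} on a manifold $M$ of dimension $d$ consists of real
functions $w_1,\dots,w_m$ and vector fields $W_1,\dots,W_m$ such that
\begin{equation}
\sum_j(Uw_j)W_j=U\quad\text{for every vector field }U.
\label{E.1}
\end{equation}
\end{defin}

The components of an embedding and their gradients form a system. For any
system, $\Pi_{jk}=W_kw_j$ is an idempotent matrix whose range is identified
with $TM$ by $dw$. The complement $\Pi^\perp=\Id-\Pi$ has rank $q=m-d$, and
$W\Pi^\perp=0$ when $W$ is written as a row.

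Let $E$ be a bundle with connection $\nabla$ and curvature $R^E$. With
Grassmann variables $e_j,f_j$, $1\le j\le m$, define $\Omega$ and $\cB$ as
before and set
\begin{equation}
\begin{gathered}
Z=\sum_jf_jW_j,\qquad\omega=\nabla_Z-i\sum_je_jw_j,\\
\nu_l=f_l-Zw_l,\qquad
\psi_l=i\sum_je_j\Pi^\perp_{jl}-\sum_j(Z\Pi_{jl})\nabla_{W_j},\qquad
\Xi=\sum_l\nu_l\psi_l.
\end{gathered}
\label{E.2}
\end{equation}

\begin{lemma}\label{L.1}
With $R^E(Z)=\frac12\sum f_jf_kR^E(W_j,W_k)$,
\begin{equation*}
\omega^2+\Omega=\Xi+R^E(Z),\qquad\Pi\nu=0,\qquad\sum_l\Pi_{lk}\psi_l=0.
\end{equation*}
\end{lemma}

\begin{proof}
Since $Zw=\Pi f$ we have $\Pi\nu=0$. The square of $Z$ is the vector field
$\frac12\sum f_jf_k[W_j,W_k]$, and
\begin{equation*}
\omega^2+\Omega=\nabla_{Z^2}+R^E(Z)+i\sum_j\nu_je_j.
\end{equation*}
Applying $Z$ to $\nu=\Pi^\perp\nu$ gives $Z\nu=-(Z\Pi)\nu+\Pi^\perp Z\nu$.
Also $Z^2w=-Z\nu$. Hence \eqref{E.1}, with $U=Z^2$, and $W\Pi^\perp=0$ give
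\begin{equation*}
Z^2=\sum_{j,l}(Z\Pi_{jl})\nu_lW_j=-\sum_l\nu_l\sum_j(Z\Pi_{jl})W_j.
\end{equation*}
This proves the first identity. The last follows from $W=W\Pi$ and
$\Pi(Z\Pi)\Pi=0$.
\end{proof}

Let $\xi_j=\langle\xi,W_j\rangle$, a function on $T^*M$. Grassmann-valued
functions on $T^*M$ are sent to differential forms by the homomorphism
\begin{equation}
\rho(f_j)=dw_j,\qquad\rho(e_j)=d\xi_j.
\label{E.3}
\end{equation}
By \eqref{E.1}, $\rho(Zg)=dg$ for any function $g$ on $M$, and
$\rho(R^E(Z))=R^E$.

Two systems will be needed. On the cone $C$ take $w'=r\iota$ and the
gradients for the induced metric,
\begin{equation*}
W'_j=\iota_j\pa_r+r^{-1}\operatorname{grad}_Y\iota_j.
\end{equation*}
The associated $\Pi'$ is the orthogonal projection onto $\RR\iota\oplus TY$.

Next lift the $W'_j$ horizontally to the collar of $X$, and put $w''=\gamma$
and $W''=\Gamma$. The sums $\sum(Uw'_j)W'_j$ and $\sum(Uw''_k)W''_k$ are the
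horizontal and vertical parts of $U$. So the two groups together form a
system on the interior of the collar.

To extend it to $X^\circ$, let $(w''',W''')$ be the system of an embedding
of $X$. Let $\chi$ be a cut-off supported in the collar and equal to one
near $\pa X$, and take
\begin{equation*}
w=(\chi_1w',\chi_1w'',\chi_2w'''),\qquad W=(\chi W',\chi W'',(1-\chi)W''').
\end{equation*}
Here $\chi_1$ is supported in the collar and equals one near the support of
$\chi$, while $\chi_2$ vanishes near $\pa X$ and equals one near the support
of $1-\chi$. The third group vanishes near $\pa X$ and we count it as part
of the second. This does not change $\eta(\widehat P)$, because a vanishing
pair only multiplies $e^\Omega$ by $1+if_ke_k$. From now on the Grassmann
variables are divided into $e',f'$ and $e'',f''$, and the objects $\Omega$,
$\cB$ of the introduction are written $\Omega''$, $\cB''$.

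The $W_j$ are fibred cusp vector fields, $w_j\in x^{-1}\CI(X)$, and $Uw_j$
is smooth for every fibred cusp vector field $U$. Thus $\Pi$ is smooth on
$X$, with range $\FT X$. It is block diagonal at $x=0$, since $W''_kw'_j=0$
and $W'_jw''_k=O(x)$. So $\Pi\circ d$ is one of the connections allowed in
the definition of $\Td(X)$.

It is enough to prove Theorem~\ref{T.1} for this connection. Two allowed
Todd forms differ by $d\alpha$, where $\alpha$ is a form on $X$ which pulls
back to zero on $\pa X$. The form
$d\tr\cs(\sigma)=\tr e^{R^-}-\tr e^{R^+}$ also comes from $X$, and a form
which comes from $X$ has integral zero over $\FS^*X$. By Stokes' theorem the
first term of \eqref{I.4} is therefore independent of the choice.

\section{Weights}\label{S.W}

We use the following facts from \cite[\S\S3--6]{MM}. The spaces $\PsiF a$
compose, with the orders adding. The symbol and the normal operator are
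multiplicative, with null spaces $\PsiF{a-1}$ and $x\PsiF a$. A fully
elliptic operator has a parametrix modulo the ideal
$x^\infty\PsiF{-\infty}$ of \emph{residual} operators. Consequently the
orthogonal projections $S_+$ and $S_-$ onto the null spaces of $P$ and $P^*$
are residual. The generalized inverse $Q$, for which
\begin{equation*}
QP=\Id-S_+,\qquad PQ=\Id-S_-,\qquad S_+Q=QS_-=0,
\end{equation*}
differs from a parametrix by a residual operator. Finally,
\begin{equation}
A\in\PsiF a\Longrightarrow x^zAx^{-z}-A\in x\PsiF{a-1},
\label{W.1}
\end{equation}
with holomorphic dependence on $z$, because the multiplier $(x/x')^z-1$
vanishes both on the front face and on the lifted diagonal.

Put $E=E^+\oplus E^-$, regarded as an ungraded bundle, so that
$\omega=\omega_+\oplus\omega_-$. Let $\cA$ be the tensor product of the
Grassmann algebra with the union of the $x^{-b}\PsiF a(X;E)$ for integers
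$a,b$. To a Grassmann monomial times an element of $x^{-b}\PsiF a$ we assign
\begin{align*}
\text{interior weight}&=a+(\text{number of variables }e),\\
\text{boundary weight}&=b+(\text{number of variables }f').
\end{align*}
Each weight makes $\cA$ a filtered algebra. An element `has weight $p$' if
it lies in the $p$th step of the filtration, and its \emph{leading part}
$\overline A$ is its class modulo the previous step. We treat the two
filtrations in parallel.

\emph{Case I, the interior weight.} Here $M=X^\circ$, $d=n$, and the system
is $(w,W)$. Leading parts are principal symbols, homogeneous functions on
$T^*M\setminus0$. The elements $\omega$ and $\psi_l$ have weight one, while
$\nu_l$ and $R^E(Z)$ have weight zero.

\emph{Case II, the boundary weight.} Here $M=C$, $d=\ell+1$, the system is
$(w',W')$ and the bundle is $\cE$. The leading part of $x^{-b}A$, for
$A\in\PsiF a$, is the operator-valued function $r^b\widehat A$ on
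$T^*C=(0,\infty)\times V$. Elements with a factor supported in the interior
have weight $-\infty$ and are discarded. In the collar
$\omega=\omega'+\omega''$, where $\omega'$ is the operator \eqref{E.2} for
$C$ and $\cE$.

In Case II the letters $Z,\nu,\psi,\Xi,\rho,q$ refer to the primed system,
and $e'',f''$ are treated as coefficients. The elements $\omega'$ and
$\nu_l$ have weight one, while $\psi_l$, $R^{\cE}(Z)$ and $\omega''$ have
weight zero. Indeed, $W'_j$ applied to a function on $Y$ is $O(x)$, and
$R^{\cE}(W'_j,W'_k)$ is $x^2$ times a differential operator on the fibres.

In both cases the leading part of $\nabla_{W_j}$ is the scalar $i\xi_j$.
Hence the leading parts of $\nu_l$ and $\psi_l$ are supercentral, as is that
of $\omega$ in Case I and of $\omega'$ in Case II.

\begin{lemma}\label{L.2}
In either case, if $A\in\cA$ has weight $p$ then so has $[\omega,A]$, and
$b=\omega^2+\Omega-\Xi$ has weight zero. The leading parts satisfy
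\begin{align*}
\rho\bigl(\overline{[\omega,A]}\bigr)&=[\nabla,\rho(\overline A)],&
\rho(\overline b)&=\nabla^2&&\text{in Case I},\\
\rho\bigl(\overline{[\omega,A]}\bigr)&=[\bA,\rho(\overline A)],&
\rho(\overline b)&=\bA^2+\Omega''&&\text{in Case II}.
\end{align*}
\end{lemma}

\begin{proof}
The first assertion follows from supercentrality. Let
$H_g=\pa_\zeta g\cdot\pa_u-\pa_ug\cdot\pa_\zeta$ be the Hamilton vector
field of a function $g$ on $T^*M$. We claim that, for $A$ free of Grassmann
variables,
\begin{equation}
\overline{[\nabla_{W_j},A]}=\nabla_{H_{\xi_j}}\overline A,\qquad
\overline{i[w_j,A]}=\nabla_{H_{w_j}}\overline A,
\label{W.2}
\end{equation}
where each bracket is taken to have weight one less than the product. In
Case I this is the usual formula for a commutator.

In Case II trivialize $\phi$ and $E$ over a coordinate patch in $Y$, and use
the coordinates $u=(r,ry_1,\dots,ry_\ell)$ on $C$. The differences $u-u'$
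are linear coordinates on the fibres of the front face. By the local
description of the kernels in \cite[\S3]{MM}, an element $A\in\PsiF*$ is
locally, up to a residual operator, the left quantization in $u$ of a symbol
$a(u,\zeta)$ with values in the operators on the fibre. This symbol is
smooth in $(x,y)$ down to $x=0$, where it equals $\widehat A$. Each
derivative in $u$ therefore gains a factor of $x$.

In these coordinates $w'_j$ is homogeneous of degree one, and
$\nabla_{W'_j}=\sum_kW_j^k(\pa_{u_k}+\Upsilon_k)$. Here $W_j^k$ is
homogeneous of degree zero and $\Upsilon_k$ is a differential operator on
the fibre, homogeneous of degree $-1$ in $u$. The terms of order at most one
in the composition formula
$\sum(-i)^{|\alpha|}\pa_\zeta^\alpha a_1\,\pa_u^\alpha a_2/\alpha!$ now give
\eqref{W.2}. The same holds for $x^{-b}A$.

By \eqref{E.1}, $\sum\xi_jdw_j$ is the tautological form on $T^*M$. So
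$\sum d\xi_j\wedge dw_j$ is the symplectic form, which is to say that
\begin{equation}
\sum_j\bigl(dw_j\otimes H_{\xi_j}-d\xi_j\otimes H_{w_j}\bigr)=\Id.
\label{W.3}
\end{equation}
By \eqref{W.2} and \eqref{W.3}, the bracket with $\omega$ in Case I, or with
$\omega'$ in Case II, becomes the exterior covariant derivative after
applying $\rho$. This extends to all $A\in\cA$ because the forms \eqref{E.3}
are closed.

In Case I, Lemma~\ref{L.1} gives $b=R^E(Z)$. In Case II it gives
\begin{equation*}
b=R^{\cE}(Z)+[\omega',\omega'']+(\omega'')^2+\Omega'',
\end{equation*}
and the leading part of $\omega''$ is $\bA-\nabla^{\cE}$. The remaining
assertions follow.
\end{proof}

\section{Normal ordering}\label{S.N}

The element $\Xi$ has weight one, so one would expect $\Xi^J$ to have weight
$J$. We show that the weight never exceeds $q$. Only the following
properties, which hold in both cases, are needed.

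\begin{itemize}
\item The odd elements $\nu_l$ and $\psi_l$ have weights adding up to one,
and their leading parts are supercentral.
\item The $\nu_l$ anticommute, and any product of $q+1$ of them vanishes.
\item Any product of $q+1$ of the $\overline\psi_l$ vanishes.
\end{itemize}
The two vanishing statements follow from the linear relations in
Lemma~\ref{L.1}. A bracket with $\nu_l$ or $\psi_l$ has weight one less than
the product. Hence
\begin{equation*}
\kappa_{lk}=[\psi_l,\nu_k]
\end{equation*}
has weight zero and, by the Jacobi identity, its leading part is central.

\begin{lemma}\label{L.3}
If $b_0,\dots,b_J$ have weight zero, then $b_0\Xi b_1\cdots\Xi b_J$ has
weight $q$. Its leading part, of weight $q$, is
$\overline{\Xi^J}\,\overline b_0\cdots\overline b_J$. Moreover
\begin{equation}
\overline{e^\Xi}=\frac1{q!}\Bigl(\sum_{l,k}\overline\nu_l\,
g(\overline\kappa)_{lk}\,\overline\psi_k\Bigr)^q,\qquad g(t)=\frac{e^t-1}t.
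\label{N.1}
\end{equation}
\end{lemma}

\begin{proof}
Expand each $\Xi$ and move the $J$ factors $\nu$ to the left, one at a time.
Each either reaches the left end or is absorbed in a bracket with another
factor. A resulting term with $h$ factors $\nu$ on the left contains $J-h$
brackets, so it has weight $J-(J-h)=h$. It vanishes if $h>q$. This proves
the bound and shows that only terms with $h=q$ affect the leading part.

In such a term there are $J-q$ brackets, so at least $q$ of the $J$ factors
$\psi$ are untouched. If more than $q$ are untouched, the leading part
vanishes. The brackets must therefore fall on $J-q$ distinct factors $\psi$,
turning each into a $\kappa$, and none falls on a $b_j$. The surviving terms
are those which occur for $\Xi^J$ itself. Since $\overline\nu$,
$\overline\psi$ and $\overline\kappa$ are supercentral and $\Xi$ is even,
the product $\overline b_0\cdots\overline b_J$ factors out.

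It also follows that $\overline{\Xi^J}$ is given by Wick's rule. That is, it
is the part of degree $q$ in $\nu$ of the normally ordered form of $\Xi^J$,
in the Clifford algebra where the $\nu_l$ anticommute, the $\psi_l$
anticommute and the $\kappa_{lk}$ are central. On normally ordered
polynomials, left multiplication by $\Xi$ is the operator
\begin{equation*}
\sum_l\nu_l\Bigl(\psi_l+\sum_k\kappa_{lk}\frac\pa{\pa\nu_k}\Bigr).
\end{equation*}
So the normally ordered form of $e^{t\Xi}$ is
$\exp\bigl(\sum\nu_lL_{lk}(t)\psi_k\bigr)$, where $dL/dt=\Id+\kappa L$ and
$L(0)=0$. Then $L(1)=g(\kappa)$, which gives \eqref{N.1}.
\end{proof}

\section{Todd form}\label{S.T}

We now evaluate \eqref{N.1}. In the next lemma $\cB$ is the Berezin integral
of the system under consideration, so in Case II it acts only on $e',f'$.

\begin{lemma}\label{L.4}
In either case, for any Grassmann-valued function $c$ on $T^*M$,
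\begin{equation*}
i^d\,\cB\bigl(\overline{e^\Xi}\,c\bigr)\vol=\bigl[\Td\wedge\rho(c)\bigr]_{2d},
\end{equation*}
where $\Td$ is the Todd form of the connection $\Pi\circ d$.
\end{lemma}

\begin{proof}
In row notation $\overline\psi=i(e\Pi^\perp-\xi\,Z\Pi)$. Differentiating
$\xi\Pi^\perp=0$ shows that $\rho(\overline\psi)=0$. Also
$\rho(\overline\nu)=dw-dw=0$.

Fix a point of $T^*M$. A constant linear change of $w$ and $f$, with the
dual change of $W$ and $e$, preserves $\omega$, $\Omega$ and $\cB$. So we
may suppose that, at the point, $\Pi$ is the projection onto the first $d$
coordinates. Then $W_l=0$ and $dw_l=0$ there for $l>d$. For $l\le d$,
Lemma~\ref{L.1} shows that $\overline\nu_l$, $\overline\psi_l$ and all the
$\kappa_{lk}$ vanish there. If $\kappa^\perp$ is the block of $\kappa$ with
both indices greater than $d$, then \eqref{N.1} becomes
\begin{equation}
\overline{e^\Xi}=\det g(\kappa^\perp)\prod_{l>d}\overline\nu_l\overline\psi_l.
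\label{T.a}
\end{equation}

By \eqref{E.2}, $\kappa_{lk}=-\sum_j(Z\Pi_{jl})(W_j\nu_k)$, and
\begin{equation*}
W_j\nu_k=-W_jZw_k=-Z\Pi_{kj}-[W_j,Z]w_k.
\end{equation*}
For $k>d$ the last term vanishes at the point, so
$\kappa_{lk}=-((Z\Pi)^2)_{kl}$. Thus $\rho(\kappa^\perp)$ is the transpose
of $-R^\perp$, where $R^\perp=\Pi^\perp(d\Pi)^2$. The curvature of
$\Pi\circ d$ is $R=\Pi(d\Pi)^2$. Since $\Pi$ commutes with $(d\Pi)^2$,
\begin{equation*}
\tr R^k+\tr(R^\perp)^k=\tr(d\Pi)^{2k}=0,\qquad k\ge1.
\end{equation*}
Therefore
\begin{equation}
\rho\bigl(\det g(\kappa^\perp)\bigr)=\det\frac{1-e^{-R^\perp}}{R^\perp}
=\det\frac R{1-e^{-R}}=\Td.
\label{T.b}
\end{equation}

For $l>d$ we have $\overline\nu_l=f_l$, and $\overline\psi_l-ie_l$ is linear
in $f_1,\dots,f_d$. So the $f_j,e_j$ with $j\le d$ and the
$\overline\nu_l,-i\overline\psi_l$ with $l>d$ generate the Grassmann
algebra, and the change of generators has determinant one. Write
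$c'=\det g(\kappa^\perp)c$ in these generators, and let $c'_0$ be the part
free of $\overline\nu$ and $\overline\psi$. By \eqref{T.a},
$\cB(\overline{e^\Xi}c)$ is the coefficient of $\prod_{j\le d}(if_je_j)$ in
$c'_0$. The image of this product under $\rho$ is $i^d\vol$, and by
\eqref{T.b}, $\rho(c'_0)=\rho(c')=\Td\wedge\rho(c)$.
\end{proof}

We apply this to the transgression between $\omega_+$ and the pull-back of
$\omega_-$ by $P$. On sections of $E^+$ put
\begin{equation}
\begin{gathered}
\theta=Q(\omega_-P-P\omega_+),\qquad\omega_t=\omega_++t\theta,\\
\beta_t=e^\Omega\int_0^1e^{u\omega_t^2}\,\theta\,e^{(1-u)\omega_t^2}\,du,\qquad
\beta=\int_0^1\beta_t\,dt.
\end{gathered}
\label{T.c}
\end{equation}
From here on $\cB$ acts on all the Grassmann variables. We write the two
weights as a pair $(p,p')$, interior weight first, and use the same language
for complex orders.

\begin{prop}\label{P.1}
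We have $\cB(e^{\omega_\pm^2+\Omega})=0$. If $c$ has weights $(p,p')$ then
\begin{equation}
\cB(c\beta_t)\in x^{\ell+1-p'}\PsiF{p-n}.
\label{T.d}
\end{equation}
Let $K=\cB(c\beta)$. If $p=0$, then in Case I
\begin{equation}
i^n\,\overline K\vol=
\bigl[\rho(\overline c)\wedge\Td(X)\wedge\cs(\sigma)\bigr]_{2n}.
\label{T.e}
\end{equation}
If $p'=0$ and $\overline c$ does not involve $e'',f''$, then in Case II
\begin{equation}
i^{\ell+1}\,\overline K\vol=
\bigl[\rho(\overline c)\wedge\Td(Y)\wedge\eta(\widehat P)\bigr]_{2\ell+2}.
\label{T.f}
\end{equation}
\end{prop}

\begin{proof}
By Lemma~\ref{L.2}, $\theta$ has weights $(0,0)$. In either case
\begin{equation*}
\omega_t^2+\Omega=\Xi+b_t,\qquad b_t=b+t[\omega,\theta]+t^2\theta^2,
\end{equation*}
and $b_t$ has weight zero. So $\beta_t$ is a finite linear combination of
words in $\Xi$, $b_t$ and $\theta$. By Lemma~\ref{L.3} it has weights
$(m-n,\ m'-\ell-1)$. The coefficient extracted by $\cB$ accompanies all $m$
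variables $e$ and all $m'$ variables $f'$, which gives \eqref{T.d}. In the
same way $\cB(e^{\omega_\pm^2+\Omega})$ has order at most $-n$. It is a
differential operator, so it vanishes.

Lemma~\ref{L.3} also shows that the leading part of $\beta_t$ can be
computed as if $\Xi$ commuted with the other factors:
\begin{equation*}
\overline{\beta_t}=\overline{e^\Xi}\int_0^1e^{u\overline b_t}\,
\overline\theta\,e^{(1-u)\overline b_t}\,du.
\end{equation*}
Let $A_0,A_1$ be the arguments of $\cs$ in \eqref{I.3}, in the first
expression for Case I and the second for Case II. By Lemma~\ref{L.2},
$\rho(\overline\theta)=A_1-A_0$. Likewise $\rho(\overline b_t)$ equals
$A_t^2$ in Case I and $A_t^2+\Omega''$ in Case II. Now Lemma~\ref{L.4},
followed in Case II by $\cB''$, gives \eqref{T.e} and \eqref{T.f}.
\end{proof}

\section{Index formula}\label{S.I}

We recall the properties of the trace that are needed; see
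\cite[\S\S3--4]{LM2}. An element of $x^b\PsiF a$ is of trace class if
$\Re a<-n$ and $\Re b>\ell+1$. In this range the trace is the integral of
the kernel over the diagonal, it is holomorphic on holomorphic families, and
it vanishes on commutators whose total orders lie in the range. Fourier
inversion on the diagonal gives two residue formulas.

First, let $A(s)\in x^b\PsiF{-n-s}$ be holomorphic near $s=0$, with
$\Re b>\ell+1$. Then, in the notation of Case I,
\begin{equation}
\overline{A(0)}\vol=d\log|\xi|\wedge\alpha\Longrightarrow
\lim_{s\downarrow0}s\Tr A(s)=(2\pi)^{-n}\int_{\FS^*X}\tr\alpha.
\label{X.1}
\end{equation}
Second, let $A\in x^{\ell+1}\PsiF{-n-1}$. Then, in the notation of Case II,
\begin{equation}
\overline A\vol=d\log r\wedge\alpha\Longrightarrow
\lim_{z\downarrow0}z\Tr(x^zA)=(2\pi)^{-\ell-1}\int_V\Tr\alpha.
\label{X.2}
\end{equation}
The last integral converges absolutely. The coefficient of $\alpha$ is a
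parameter-dependent operator of order $-n-1$ on fibres of dimension
$n-\ell-1$, so it is of trace class and its trace is $O(|\mu|^{-\ell-2})$.

For odd $\alpha\in\cA$ write $\ch(\alpha)=\cB(e^{\alpha^2+\Omega})$.
Duhamel's formula gives
\begin{equation}
\ch(\omega_1)-\ch(\omega_0)=\int_0^1\cB[\omega_t,\beta_t]\,dt,
\label{X.3}
\end{equation}
and the same identity holds along any segment of odd elements. In
particular, if $\alpha-\alpha'$ is residual then $\ch(\alpha)-\ch(\alpha')$
is residual and has trace zero.

\begin{lemma}\label{L.5}
The operator $T=\ch(\omega_1)$ is residual and $\Tr T=\ind P$.
\end{lemma}

\begin{proof}
We have $\omega_1=S_+\omega_++Q\omega_-P$. So $\omega_1$ and $\omega_-$
differ by residual elements from
\begin{equation*}
\alpha_+=S_+\omega_+S_++Q\omega_-P\quad\text{and}\quad
\alpha_-=S_-\omega_-S_-+PQ\omega_-PQ
\end{equation*}
respectively. Since $\ch(\omega_-)=0$, the operator $\ch(\alpha_-)$ is
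residual with trace zero.

The $\alpha_\pm$ are block diagonal with respect to $S_\pm$ and
$\Id-S_\pm$, and $P$ conjugates one second block to the other. Hence the
second blocks of $\ch(\alpha_\pm)$ are residual and have equal traces. The
first blocks of $\alpha_\pm$ act on finite dimensional spaces and can be
deformed linearly to zero without changing the trace of $\ch$. They
therefore contribute the ranks of $S_\pm$. Thus $T$ is residual, and
\begin{equation*}
\Tr T=\Tr\ch(\alpha_+)-\Tr\ch(\alpha_-)=\Tr S_+-\Tr S_-=\ind P.\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.1}]
Choose a holomorphic family $G_s\in\PsiF{-s}(X;E^+)$ with $G_0=\Id$ and
scalar principal symbol $|\xi|^{-s}$. One is obtained by quantizing
$(1+|\xi|^2)^{-s/2}$ in a tubular neighbourhood of the lifted diagonal.

Since $\ch(\omega_0)=0$, the left side of \eqref{X.3} is $T$. Multiply by
$G_sx^z$ and take the trace. For $\Re s$ and $\Re z$ large, the functional
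$\Tr\cB$ vanishes on $[\omega_t,G_sx^z\beta_t]$, so
\begin{equation}
\Tr(G_sx^zT)=-\int_0^1\Tr\cB\bigl([\omega_t,G_sx^z]\beta_t\bigr)\,dt.
\label{X.4}
\end{equation}
Put $\lambda=[\omega,\log x]=\sum_jf_jW_j\log x$. It has weights $(0,0)$,
because $W'_j\log x=O(x)$ and $W''_k\log x=0$ near the boundary. In both
cases $\rho(\overline\lambda)=d\log x$. Now
\begin{equation}
[\omega_t,G_sx^z]=[\omega,G_s]x^z+zG_sx^z\lambda
+t[\theta,G_s]x^z+tG_s[\theta,x^z].
\label{X.5}
\end{equation}
Because $G_s$ has scalar symbol and $G_0=\Id$, and by \eqref{W.1}, the
families
\begin{equation*}
s^{-1}[\omega,G_s],\qquad s^{-1}[\theta,G_s],\qquad z^{-1}[\theta,x^z]
\end{equation*}
are holomorphic, with weights $(-s,0)$, $(-1-s,0)$ and $(-1,-1-z)$
respectively. By \eqref{T.d}, both sides of \eqref{X.4} are then holomorphic
for $\Re s>0$ and $\Re z>0$, so the identity holds there. Let
$s\downarrow0$ and afterwards $z\downarrow0$. The left side tends to
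$\ind P$ by Lemma~\ref{L.5}. We take the terms of \eqref{X.5} in turn,
beginning with the last two.

By \eqref{T.d}, the third term contributes $s$ times the trace of a
holomorphic family in $x^{\ell+1+z}\PsiF{-n-1-s}$. This tends to zero with
$s$. The fourth contributes $z$ times the trace of a holomorphic family in
$x^{\ell+2+z}\PsiF{-n-1-s}$. That trace is regular at $s=z=0$, so the
contribution tends to zero as well.

For the first term, let $c$ be the value of $s^{-1}[\omega,G_s]$ at $s=0$.
By \eqref{W.2} and \eqref{W.3}, $\rho(\overline c)=-d\log|\xi|$ in Case I.
By \eqref{T.e} and \eqref{X.1}, the contribution of this term to the right
side of \eqref{X.4} tends, as $s\downarrow0$, to
\begin{equation*}
(2\pi i)^{-n}\int_{\FS^*X}x^z\,\Td(X)\wedge\tr\cs(\sigma).
\end{equation*}
The form $\Td(X)\wedge\tr\cs(\sigma)$ is smooth on the compact manifold
$\FS^*X$. So as $z\downarrow0$ we obtain the first term of \eqref{I.4}.

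The second term contributes $-z\Tr(G_sx^zK)$, where
$K=\cB(\lambda\beta)\in x^{\ell+1}\PsiF{-n}$. By \eqref{T.e}, the symbol of
$K$ is determined by the part of degree $2n$ of
$d\log x\wedge\Td(X)\wedge\cs(\sigma)$. This form is pulled back from the
sphere bundle, which has dimension $2n-1$, so that part vanishes. Hence
\begin{equation*}
K\in x^{\ell+1}\PsiF{-n-1},
\end{equation*}
and the limit as $s\downarrow0$ is $-z\Tr(x^zK)$. In Case II, \eqref{T.f}
and $d\log x=-d\log r$ give
\begin{equation*}
-i^{\ell+1}\,\overline K\vol=
d\log r\wedge\bigl[\Td(Y)\wedge\eta(\widehat P)\bigr]_{2\ell+1}.
\end{equation*}
By \eqref{X.2} and the comment after it, the convergence assertions of the
theorem hold and the limit as $z\downarrow0$ is the second term of
\eqref{I.4}.
\end{proof}

\section{Families}\label{S.F}

Let $\cX\longrightarrow B$ be a bundle with fibre $X$ over a closed
manifold. Suppose that the projection of its boundary factors through
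fibrations $\pa\cX\longrightarrow\cY\longrightarrow B$, the first of which
restricts to $\phi$ over each point of $B$. Fix a boundary defining function
$x$, a collar compatible with the projection, and bundles $E^\pm$ over $\cX$
with connections of product form in the collar. Choose embeddings $\iota$ of
$\cY$ in a unit sphere and $\gamma$ of $\pa\cX$ in a Euclidean space.

The definitions of the introduction now apply, with tangent and cotangent
bundles taken along the fibres over $B$ and with \eqref{I.1} formed for
$\pa\cX\longrightarrow\cY$. They give Todd forms $\Td(\cX/B)$ and
$\Td(\cY/B)$, a form $\cs(\sigma)$ on $\FS^*(\cX/B)$ and a form
$\eta(\widehat P)$ on $V=\RR\oplus T^*(\cY/B)$. We normalize the Chern
character of a bundle as the class of $\tr e^{\nabla^2}$. Write
$[\,\cdot\,]_{\mathrm{top}}$ for the part of top degree along the fibres
over $B$.

\begin{theorem}\label{T.2}
For a smooth family $P$ of fully elliptic operators of order zero, the form
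\begin{multline*}
\frac1{(2\pi i)^n}\int_{\FS^*(\cX/B)/B}\Td(\cX/B)\wedge\tr\cs(\sigma)\\
+\frac1{(2\pi i)^{\ell+1}}\int_{V/B}
\Tr\bigl[\Td(\cY/B)\wedge\eta(\widehat P)\bigr]_{\mathrm{top}}
\end{multline*}
is given by absolutely convergent fibre integrals. It is closed and
represents $\Ch(\ind P)$ in the de Rham cohomology of $B$.
\end{theorem}

\begin{proof}
After a residual perturbation, which changes neither $\sigma$ nor
$\widehat P$, the null spaces have constant dimension \cite[\S1]{MR1}. Then
$S_\pm$ and $Q$ are smooth families, and $\ind P$ is the difference of the
ranges of $S_+$ and $S_-$.

Construct $(w,W)$ on each fibre as in Section~\ref{S.E}, smoothly over $B$.
By \eqref{E.1}, a vector field $U$ on $B$ has a unique lift $U^H$ to the
interior with
\begin{equation}
\sum_j(U^Hw_j)W_j=0.
\label{F.1}
\end{equation}
Near the boundary it is found by lifting $U$ orthogonally to the fibres,
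first to $\cY$ using $\iota$ and then to $\pa\cX$ using $\gamma$. So $U^H$
is smooth up to the boundary, and near it the flow preserves $x$, the collar
and the fibration. Hence the flow preserves the calculus.

Let $d^H$ and $\nabla^H$ be the resulting horizontal differential and
covariant derivative. Adjoin the forms on $B$ to the Grassmann algebra, with
weights $(0,0)$, and add $d^H$ to $Z$. This adds $\nabla^H$ to $\omega$ and
to $\omega'$. Keep the formulas \eqref{E.2} and \eqref{E.3}, where
differentials are now taken on the total space and $\rho$ is the identity on
forms on $B$. The superconnection $\omega$ is no longer in $\cA$, but its
square and its brackets with elements of $\cA$ are. We check the steps of
the proof of Theorem~\ref{T.1}.

By \eqref{F.1} we still have $\Pi\nu=0$ and $\rho(Zg)=dg$. The vector fields
$Z^2$ and $[W_j,Z]$ are tangent to the fibres over $B$, so \eqref{E.1}
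applies to them. These are the facts used in Lemma~\ref{L.1} and in the
computation of $\kappa$. The weights of $\nu$, $\psi$ and the curvature term
are unchanged, since $d^Hw'=O(r)$ and $d^H\Pi'=O(1)$. So Lemma~\ref{L.3}
holds.

In Lemma~\ref{L.4}, for $l>d$, the form $dw_l$ vanishes at the chosen point
on vectors tangent to the fibre, which is all that is used. The generators
$\overline\nu_l$ and $\overline\psi_l$ change only by one-forms on $B$. The
lemma therefore holds with $[\,\cdot\,]_{\mathrm{top}}$ in place of
$[\,\cdot\,]_{2d}$.

In Lemma~\ref{L.2} there is one new term. By naturality, the bracket with
$\nabla_{U^H}$ acts on leading parts as the covariant derivative along
$\widetilde U$, the lift to the fibrewise cotangent bundle induced by the
flow. The form $\vartheta=\sum\xi_jdw_j$ annihilates $\widetilde U$ by
\eqref{F.1}. Its restriction to the fibres is the tautological form, which
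the flow preserves. By Cartan's formula, $d\vartheta(\widetilde U,\cdot)$
vanishes on the fibres. This says that the left side of \eqref{W.3}
annihilates $\widetilde U$, so it is the projection onto the fibre
directions along these lifts. Adding the new term gives the full exterior
covariant derivative. Thus Lemma~\ref{L.2} holds, and with it
Proposition~\ref{P.1}.

Finally, $\Tr[\nabla^H,A]=d\Tr A$ for trace class $A$ in the calculus. So
wherever Section~\ref{S.I} used the vanishing of the trace of a bracket, we
obtain an identity modulo exact forms on $B$. In Lemma~\ref{L.5} the finite
dimensional blocks are deformed to the connections $S_\pm\nabla^HS_\pm$, so
$\Tr T$ represents $\Ch(\ind P)$. The exact forms are a closed subspace of
the smooth forms on $B$. Hence \eqref{X.4} continues analytically modulo
exact forms, and the limits may be taken as before, smoothly over $B$. The
argument at the end of Section~\ref{S.E} shows that another allowed choice
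of $\Td(\cX/B)$ changes the result by an exact form.
\end{proof}

\end{document}
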